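\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}

\begin{document}
\title{Perfect powers and near powers in elliptic divisibility sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an elliptic divisibility sequence over any number field, a term divisible by the $l$th power of a fixed prime is shown to have $\gg\log l$ prime factors whose exponents are not multiples of $l$, once the prime $l$ is large. If the first term is non-trivial, this gives an effective bound for the number of perfect powers, and over $\Q$ an algorithm which decides whether there are any. Sequences with first term $1$ are also treated. Every elliptic curve over $\Q$ with full rational $2$-torsion has a quadratic twist carrying such a sequence in which, for each finite set of primes $S$, all $S$-unit multiples of perfect powers can be determined. The general case of first term $1$ is obtained only conditionally.
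\end{abstract}

\maketitle

\section{Introduction}

By work of Peth\H{o} \cite{Pe} and of Shorey and Stewart \cite{SS}, a non-degenerate binary recurrence sequence contains only finitely many perfect powers. For the Fibonacci numbers they were listed in \cite{BMS}. Everest, Reynolds and Stevens \cite{ERS} raised the corresponding question for denominators of points on elliptic curves.

Let $K$ be a number field of degree $n$ and discriminant $D_K$. Let $E$ be an elliptic curve given by an equation
\begin{equation}\label{we}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
\end{equation}
with coefficients in $\mathcal{O}_K$ and discriminant $\Delta$. For $Q\in E(K)$ other than the identity $O$, the denominator ideal of $x(Q)$ is the square of an ideal $B_Q$. When $K=\Q$ we identify $B_Q$ with its positive generator. Write $h(Q)$ for the absolute logarithmic height of $x(Q)$.

\begin{defn}
The \emph{elliptic divisibility sequence} generated by a point $P\in E(K)$ of infinite order is the sequence $B_m=B_{mP}$, $m\ge1$. For a prime $l$, let $\omega_l(B_m)$ be the number of prime ideals $\fp$ with $l\nmid\ord_\fp(B_m)$. The term $B_m$ is a \emph{perfect power} if $\omega_l(B_m)=0$ for some $l$.
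\end{defn}

Over $\Q$ there are finitely many $l$th powers for each fixed $l$, by \cite{ERS}. Reynolds \cite[Theorem 1.2]{Re} bounded $l$, and so proved that there are finitely many perfect powers, when $B_1$ is divisible by $2$ or $3$. Assuming $B_1>1$, the same conclusion was reached by Reynolds for $y^2=x^3+D$, by Alfaraj \cite{Al} for $y^2=x(x^2+b)$ with $b>0$, and by Nowroozi and Siksek \cite{NS} when $\Delta>0$ and $P$ lies on the identity component of $E(\mathbb{R})$. All of these proofs use Frey curves. Our first result holds over every number field, and it covers terms which are only close to being powers.

\begin{thm}\label{main}
Let $(B_m)$ be an elliptic divisibility sequence over $K$, let $q$ be a rational prime and put $H=1+h(P)$. There is an effectively computable constant $C$, depending only on $K$, the equation (\ref{we}) and $q$, with the following properties. Here $l$ is any prime and $k\ge0$ is any integer.
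\begin{enumerate}[(i)]
\item If $\omega_l(B_m)\le k$ and $\fq^l\mid B_m$ for some prime $\fq$ above $q$, then
\[
l\le Cq^{4k}H.
\]
\item If some prime above $q$ divides $B_1$, then at most $(CH)^C$ terms are perfect powers.
\item If $\omega_l(B_m)\le k$, then $\ord_q(m)$ is bounded effectively in terms of $K$, (\ref{we}), $P$, $q$ and $k$, independently of $l$.
\end{enumerate}
\end{thm}

Reynolds' theorem is contained in the case $K=\Q$, $q\in\{2,3\}$, $k=0$. Parts (i) and (iii) ask nothing of the first term. Their $k$ exceptional primes are arbitrary and may vary with $m$, whereas such primes would enter the level attached to a Frey curve. For instance, if $K=\Q$ and $B_1$ has two distinct prime factors, then $l$ is bounded in the equation $B_m=p^az^l$, where the prime $p$ is also unknown.

As in \cite{Re}, the proof begins by noting that a large valuation of $B_m$ forces a large prime power into $m$. We repeat this at several primes, so that $m$ has very many divisors. These divisors give points on a small family of curves of genus $2l-2$, and there are more of them than the bound of Yu, Yuan and Zhou \cite{YYZ} allows. The passage to curves of Fermat type goes back to \cite{ERS}. For fixed $l$, Bhakta \cite{Bh} has combined it with uniform bounds for rational points.

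\subsection{Deciding whether a perfect power occurs}

A bound for $l$ does not show whether a given sequence contains a perfect power, since each remaining exponent leads to curves of genus at least $2$. Over $\Q$ this can nevertheless be decided.

\begin{thm}\label{decide}
Let $(B_m)$ be an elliptic divisibility sequence over $\Q$ with $B_1>1$. If it contains an $l$th power, then the index $m_l$ of the first one divides the index of every other. There is an algorithm which, given (\ref{we}) and $P$, lists all primes $l$ for which an $l$th power occurs, together with the indices $m_l$.
\end{thm}

\subsection{Sequences with first term $1$}

If $B_1=1$ then the first term is an $l$th power for every $l$, and no prime is forced into the index. We settle the problem for an infinite family of such sequences, in a form which allows multiplication by arbitrary $S$-units.

\begin{thm}\label{family}
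Let $a,b$ be coprime positive integers with $b\notin\{a,2a,3a\}$. The point $P=(a^2+b^2,\,a^3-ab^2)$ on
\[
E_{a,b}:\ y^2=(x-b^2)(x^2-4a^2b^2)
\]
has infinite order and generates a sequence with $B_1=1$.
\begin{enumerate}[(i)]
\item If $m>1$ and $B_m$ is an $l$th power with $l$ prime, then $l=2$, $m$ is a power of $2$, and the odd part of $|a^3-ab^2|$ is a square.
\item For every finite set of primes $S$, the indices $m$ for which $B_m$ is an $S$-unit times a perfect power are bounded effectively in terms of $a$, $b$ and $S$.
\end{enumerate}
Every elliptic curve over $\Q$ with full rational $2$-torsion is a quadratic twist of some $E_{a,b}$.
\end{thm}

\begin{exa}
For every integer $a\ge2$, the only perfect power in the sequence generated by $(0,a^3-a)$ on
\[
y^2=(x+(a-1)^2)(x+a^2)(x+(a+1)^2)
\]
is $B_1=1$. Indeed, this is $E_{a,1}$ after a translation of $x$, and $a^3-a$ is neither a square nor twice a square because $1$ and $2$ are not congruent numbers.
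\end{exa}

The pair $(a,b)=(1,6)$ gives the point $(25,-35)$ on $y^2=x^3-24^2x$, for which part (i) follows from \cite[Theorem 1.7]{Re}. We use the same Fermat equations as that proof. The additional observation is that the odd primes of bad reduction, however many there are, drop out of these equations.

\subsection{The general case}

One expects every elliptic divisibility sequence to contain finitely many perfect powers. We do not prove this unconditionally for all sequences with $B_1=1$. Also, Theorem \ref{main}(ii) bounds the number of perfect powers but not their size. Over $\Q$, both gaps are closed by the following form of the effective Mordell conjecture.

\begin{hyp}\label{M}
For each $d$ there is a computable constant $c(d)$ with the following property. Let $F\in\Z[U,V]$ be absolutely irreducible of degree at most $d$, with coefficients at most $e^\eta$ in absolute value, and let the curve $F=0$ have geometric genus at least $2$. Then the coordinates of its rational points have logarithmic height at most $c(d)(1+\eta)$.
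\end{hyp}

An explicit bound of this shape appears as Assumption 1 in \cite{Cub}, which mentions a report of a machine-checked proof. We have not seen a proof, and we use the hypothesis only in the next theorem.

\begin{thm}\label{cond}
Assume Hypothesis \ref{M} and let $K=\Q$. Then $B_Q$ is a perfect power for only finitely many $Q\in E(\Q)$, and the perfect powers in any elliptic divisibility sequence can be effectively determined.
\end{thm}

Finiteness was deduced from the $abc$ conjecture in \cite{ERS}.

\section{Properties of elliptic divisibility sequences}

The following facts are standard.

\begin{lem}\label{eds}
Let $\fp$ be a prime of $K$ above $p$, with ramification index $e$. Let $Q\in E(K)$ have infinite order and let $a\ge1$ be an integer.
\begin{enumerate}[(i)]
\item There is an integer $r_\fp\ge1$ such that $\fp\mid B_m$ if and only if $r_\fp\mid m$. It is bounded effectively in terms of (\ref{we}) and $\fp$.
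\item If $\fp\mid B_Q$ then $\ord_\fp(B_{aQ})\ge\ord_\fp(B_Q)$, with equality if and only if $p\nmid a$.
\item If $\ord_\fp(B_Q)>e/(p-1)$ then $\ord_\fp(B_{aQ})=\ord_\fp(B_Q)+\ord_\fp(a)$.
\item We have $\ord_\fp(B_{aQ})\le c\,a^2(1+h(Q))$, where $c$ depends effectively on $K$ and (\ref{we}) only.
\end{enumerate}
\end{lem}

\begin{proof}
The points of $E(K_\fp)$ which reduce to $O$ form a subgroup. The parameter $z=-x/y$ identifies it with the formal group of (\ref{we}), and $\ord_\fp z(Q)=\ord_\fp(B_Q)$ there. So (ii) follows from $[a](z)=az+O(z^2)$, and (iii) from \cite[IV.6.4]{Si1}. The index of this subgroup is bounded by passing to a minimal equation and using \cite[VII.2 and VII.6]{Si1}, which gives (i). For (iv), note that $\ord_\fp(B_{aQ})\le n\,h(aQ)$ and compare $h$ with the canonical height \cite[VIII.9]{Si1}.
\end{proof}

\section{Rational points on cyclic covers}

Let $\Sigma$ be a finite set of rational primes. A prime of a number field is \emph{outside} $\Sigma$ if it lies over no member of $\Sigma$. The aim of this section is a count of points which is polynomial in $l$. It rests on the following result.

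\begin{thm}[Yu, Yuan and Zhou]\label{yyz}
Let $X$ be a smooth, projective, geometrically connected curve of genus $g\ge2$ over a number field $L$, and let $r$ be the rank of its Jacobian over $L$. Then
\[
\#X(L)\le10^{13}g^8\left(1+\frac{3\log g}{g}\right)^r\le10^{13}g^{8+3r/g}.
\]
\end{thm}

\begin{proof}
See \cite[Theorem 1.3]{YYZ}.
\end{proof}

\subsection{A bound for the rank}

For a number field $F$, put $\delta_F=|D_F|^{1/[F:\Q]}$. Let $F(\Sigma,l)$ be the group of classes in $F^*/F^{*l}$ whose valuation at every prime outside $\Sigma$ is divisible by $l$.

\begin{lem}\label{selmer}
We have
\[
\dim_{\mathbb{F}_l}F(\Sigma,l)\le[F:\Q]\left(1+\#\Sigma+\frac{\log(2\delta_F)}{\log l}\right).
\]
\end{lem}

\begin{proof}
Let $d=[F:\Q]$. The group is an extension of the $l$-torsion in the $\Sigma$-class group by the $\Sigma$-units modulo $l$th powers. The units contribute at most $d(1+\#\Sigma)$ to the dimension. Every ideal class contains an integral ideal of norm at most $|D_F|^{1/2}$, so the class number is at most $|D_F|\zeta_F(2)\le|D_F|\zeta(2)^d\le(2\delta_F)^d$.
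\end{proof}

The descent in the next proof is the usual one for cyclic covers of the line \cite{PS}. For its relation with cyclotomic class groups in the case of Fermat curves, see \cite{Mc}.

\begin{lem}\label{curve}
Let $L$ be a number field, and let $e_1,\dots,e_6\in L$ be integral and pairwise incongruent at every prime outside $\Sigma$. Put
\begin{equation}\label{f}
f(x)=\frac{(x-e_1)(x-e_2)(x-e_3)}{(x-e_4)(x-e_5)(x-e_6)}.
\end{equation}
Let $l$ be prime, let $\gamma$ represent a class in $L(\Sigma,l)$, and let $X$ be the smooth projective model of $\gamma w^l=f(x)$. Then $\#X(L)\le l^{O(1)}$, where the implied constant depends effectively on upper bounds for $[L:\Q]$, $\delta_L$ and $\#\Sigma$ only.
\end{lem}

\begin{proof}
The map $x:X\to\mathbb{P}^1$ is totally ramified over the six points $e_i$ and unramified elsewhere, so $X$ has genus $g=2l-2\ge2$. Let $J$ be its Jacobian. By Theorem \ref{yyz} it is enough to show that $\rank J(L)=O(l)$.

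Put $\Sigma'=\Sigma\cup\{l\}$. Locally at a prime outside $\Sigma'$ we can rescale $w$ to make $\gamma$ a unit. The cover is tame there and its branch points remain distinct, so $X$ and $J$ have good reduction.

Let $\zeta$ be a primitive $l$th root of unity and let $M=L(\zeta)$. The automorphism $\sigma:w\mapsto\zeta w$ has quotient $\mathbb{P}^1$, so it defines an action of $\Z[\zeta]$ on $J$ over $M$. The isogeny $\lambda=1-\zeta$ has degree $l^{2g/(l-1)}=l^4$.

The divisors of degree zero supported on the six ramification points form a group $\Lambda\cong\Z^5$. They are fixed by $\sigma$, so their classes lie in $J[\lambda]$. A function with divisor in $\Lambda$ is an eigenfunction of $\sigma$, and hence is a power of $w$ times a function of $x$. The principal divisors in $\Lambda$ are therefore generated by $l\Lambda$ and $\operatorname{div}(w)$, and the image of $\Lambda$ in $J$ has order $l^4$. Thus every point of $J[\lambda]$ is rational, and $J[\lambda]\cong\mu_l^4$ over $M$. Descent by $\lambda$ now gives an injection
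\[
J(M)/\lambda J(M)\hookrightarrow M(\Sigma',l)^4.
\]
The different of $M/L$ divides $l$, so $\delta_M\le l\delta_L$. By Lemma \ref{selmer}, the $\Q(\zeta)$-vector space $J(M)\otimes\Q$ has dimension $\rho=O([M:L])$.

The group $\gal(M/L)$ acts faithfully on $\Q(\zeta)$ and semilinearly on this space, with invariants $J(L)\otimes\Q$. Galois descent for vector spaces gives
\[
\rank J(L)=\frac{(l-1)\rho}{[M:L]}=O(l).\qedhere
\]
\end{proof}

\subsection{Application to denominators}

\begin{prop}\label{count}
Let $N\ge4$ be an integer, and let $\Sigma$ contain the primes dividing $ND_K\mathrm{Norm}_{K/\Q}(\Delta)$. There is an integer $\kappa\ge1$, depending effectively on $n$, $N$ and $\Sigma$ only, with the following property. For every prime $l$, at most $l^\kappa$ points $Q\in E(K)$ of infinite order satisfy
\begin{equation}\label{cong}
\ord_\fp(B_{NQ})\equiv\ord_\fp(B_Q)\pmod l\quad\text{for all $\fp$ outside $\Sigma$.}
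\end{equation}
\end{prop}

\begin{proof}
The field $L=K(E[N])$ has degree at most $nN^4$ and is unramified over $\Q$ outside $\Sigma$, so $\delta_L$ is effectively bounded. The function $x$ takes at least $(N^2-1)/2>6$ values on $E[N]\setminus\{O\}$. At primes outside $\Sigma$, reduction is injective on $E[N]$, so these values are integral and pairwise incongruent. Choose six of them as $e_1,\dots,e_6$ and define $f$ by (\ref{f}).

Let $Q$ satisfy (\ref{cong}), and let $\fP$ be a prime of $L$ outside $\Sigma$, lying over $\fp$. We claim that $l\mid\ord_\fP f(x(Q))$. If $\fp\mid B_Q$, then the six numbers $x(Q)-e_i$ have the same valuation and the claim is clear.

Otherwise $x(Q)$ is integral at $\fp$. We have $x(NQ)=\theta_N(x(Q))/\psi_N^2(x(Q))$, where $\theta_N$ and
\[
\psi_N^2(x)=N^2\prod_{T\in E[N]\setminus\{O\}}(x-x(T))
\]
lie in $\mathcal{O}_K[x]$ and have no common root modulo $\fp$ \cite[Exercise 3.7]{Si1}. Hence
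\[
\ord_\fp\psi_N^2(x(Q))=2\ord_\fp(B_{NQ})\equiv0\pmod{2l}.
\]
At most one of the distinct numbers $x(Q)-x(T)$ is divisible by $\fP$, and it occurs once or twice in the product. Its valuation is therefore a multiple of $l$, which proves the claim.

It follows that $x(Q)$ is the $x$-coordinate of an $L$-point on one of the curves $\gamma w^l=f(x)$, where $\gamma$ runs over representatives of $L(\Sigma,l)$. There are $l^{O(1)}$ such curves by Lemma \ref{selmer}, and each has $l^{O(1)}$ points by Lemma \ref{curve}. Finally, $x(Q)$ determines $Q$ up to sign.
\end{proof}

\begin{cor}\label{fixedl}
Let $\Sigma$ contain the primes dividing $2D_K\mathrm{Norm}_{K/\Q}(\Delta)$. There is an integer $\kappa'$, depending effectively on $n$ and $\Sigma$ only, such that for every prime $l$ at most $l^{\kappa'}$ indices $m$ satisfy $l\mid\ord_\fp(B_m)$ for all $\fp$ outside $\Sigma$.
\end{cor}

\begin{proof}
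Choose $P'$ with $4P'=P$. The field $K(P')$ has degree at most $16n$ and is unramified over $\Q$ outside $\Sigma$. For $m$ as in the statement, $Q=mP'$ satisfies (\ref{cong}) over $K(P')$ with $N=4$. Indeed, at a prime dividing $B_Q$ the two sides are equal by Lemma \ref{eds}(ii), and at any other prime outside $\Sigma$ both are multiples of $l$. Now apply Proposition \ref{count}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{decide}}

Fix a prime $q$ and let $\Sigma$ be the set of primes dividing $2qD_K\mathrm{Norm}_{K/\Q}(\Delta)$. Let $\kappa$ be given by Proposition \ref{count} with $N=q^2$. Write $\tau(D)$ for the number of positive divisors of $D$.

\begin{lem}\label{divisors}
Let $l$ be a prime, and let $D$ be a divisor of $m$ with $q\nmid D$. Suppose that at most $t$ primes $\fp$ outside $\Sigma$ satisfy $\fp\mid D$ or $l\nmid\ord_\fp(B_m)$. Then
\[
\bigl(\lfloor\ord_q(m)/2\rfloor-t\bigr)\,\tau(D)\le l^\kappa.
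\]
\end{lem}

\begin{proof}
Call these primes exceptional and put $\nu=\ord_q(m)$. Among the integers $j$ with $0\le j<\lfloor\nu/2\rfloor$, discard those for which some exceptional $\fp$ has
\begin{equation}\label{window}
\ord_q(r_\fp)\in\{\nu-2j-1,\ \nu-2j\}.
\end{equation}
At most $t$ values are discarded. For each remaining $j$ and each $d\mid D$, put $u=m/(q^{2j+2}d)$. These integers $u$ are distinct, so by Proposition \ref{count} it is enough to show that each point $uP$ satisfies (\ref{cong}).

Let $\fp$ be outside $\Sigma$. If $\fp\mid B_u$ or $\fp\nmid B_{q^2u}$, then $\ord_\fp(B_{q^2u})=\ord_\fp(B_u)$ by Lemma \ref{eds}(ii). Otherwise $r_\fp$ divides $q^2u$ but not $u$. Then (\ref{window}) holds, so $\fp$ is not exceptional. In particular $\fp$ does not divide $m/(q^2u)=q^{2j}d$, and therefore
\[
\ord_\fp(B_{q^2u})=\ord_\fp(B_m)\equiv0=\ord_\fp(B_u)\pmod l.\qedhere
\]
\end{proof}

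Taking $m=q^{2I}$, $D=1$ and $l=2$ gives, for every $I\ge1$,
\begin{equation}\label{many}
\#\{\fp\text{ outside }\Sigma:\ \fp\mid B_{q^{2I}}\}\ge I-2^\kappa.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Implied constants depend effectively on $K$, (\ref{we}) and $q$ only. We have $r_\fq\mid m$, and replacing $P$ by $r_\fq P$ multiplies $H$ by $O(1)$. So we may assume that $\fq\mid B_1$. Put
\[
s=2\kappa,\qquad I=2^\kappa+k+ns,\qquad m_0=q^{2I},\qquad v=\max_\fp\ord_\fp(B_{m_0}).
\]
By Lemma \ref{eds}(iv), $v=O(q^{4k}H)$. It therefore suffices to reach a contradiction from
\begin{equation}\label{large}
l>\max\{2v,\ 4nI\}.
\end{equation}

By Lemma \ref{eds}(ii), $\ord_\fq(B_{m_0})>2I>n$. Hence Lemma \ref{eds}(iii) applies to $m_0P$, and
\[
l\le\ord_\fq(B_m)\le\ord_\fq(B_{mm_0})\le v+n\ord_q(m).
\]
By (\ref{large}) it follows that $\ord_q(m)>l/(2n)>2I$. In particular $m_0\mid m$.

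By (\ref{many}), at least $k+ns$ primes outside $\Sigma$ divide $B_{m_0}$. At least $ns$ of them occur in $B_m$ with exponent a positive multiple of $l$. Among these choose $\fp_1,\dots,\fp_s$ lying over distinct rational primes $p_1,\dots,p_s$. Each $p_i$ is odd, different from $q$ and unramified in $K$, so Lemma \ref{eds}(iii) gives
\[
\ord_{p_i}(m)=\ord_{\fp_i}(B_m)-\ord_{\fp_i}(B_{m_0})\ge l-v>l/2.
\]
Let $D$ be the largest divisor of $m$ composed of $p_1,\dots,p_s$. Since $l>4$,
\[
\tau(D)>(l/2)^{2\kappa}>l^\kappa.
\]
On the other hand, Lemma \ref{divisors} applies with $t=k+ns<I\le\lfloor\ord_q(m)/2\rfloor$ and gives $\tau(D)\le l^\kappa$. This is the required contradiction.

(ii) Let $\fq$ be a prime above $q$ dividing $B_1$. If $B_m$ is an $l$th power then $\fq^l\mid B_m$, so $l\le CH$ by (i). By Corollary \ref{fixedl}, there are at most $(CH)^{\kappa'+1}$ such indices in all. Now enlarge $C$.

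(iii) Put $I=2^\kappa+k+1$. We may assume that $q^{2I}\mid m$. By (\ref{many}), $B_{q^{2I}}$ has more than $k$ prime factors, so the $l$th power of one of them divides $B_m$. These primes lie over a computable finite set of rational primes, and applying (i) with each member of that set in place of $q$ bounds $l$ effectively. Lemma \ref{divisors} with $D=1$ then gives $\ord_q(m)\le2(l^\kappa+k)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decide}]
By Theorem \ref{main}(i), only a computable finite set of primes $l$ needs to be considered. Fix one of them and run the following process. Start with $u_0=1$. If $B_{u_i}$ is an $l$th power, stop. Otherwise let $p_i$ be the least prime with $l\nmid\ord_{p_i}(B_{u_i})$, and put $u_{i+1}=p_iu_i$.

Suppose that $B_m$ is an $l$th power. If $u_i\mid m$ and the process has not stopped, then $p_i\mid m/u_i$, since otherwise $\ord_{p_i}(B_m)=\ord_{p_i}(B_{u_i})$. By induction every $u_i$ divides $m$. So the process stops, and it stops at an index which divides every such $m$. This index is $m_l$, and the first assertion follows.

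It remains to bound the number of steps without knowing $m$. Let $m^{(i)}$ be the largest divisor of $m$ coprime to $u_i$, and let $p$ be a prime dividing $B_{m^{(i)}}$ but not $B_1$. Then $r_p>1$ divides $m^{(i)}$, so $p\nmid B_{u_i}$. By construction every prime factor of $u_i$ divides $B_{u_i}$. Hence $p\nmid m/m^{(i)}$, and
\[
\ord_p(B_{m^{(i)}})=\ord_p(B_m)\equiv0\pmod l.
\]
Apply Corollary \ref{fixedl} with the set of primes dividing $2\Delta B_1$. It shows that $m^{(i)}$ takes at most $l^{\kappa'}$ values. Since $m^{(i)}$ decreases whenever $u_i$ acquires a new prime factor, fewer than $l^{\kappa'}$ distinct primes occur among the $p_i$.

Each prime $p$ occurs at most $l$ times. Indeed, once $\ord_p(B_{u_i})$ is positive, it changes only at the steps with $p_i=p$. After the first such step it is at least $2$, and by Lemma \ref{eds}(iii) each later one raises it by exactly $1$.

Thus the sequence contains an $l$th power if and only if the process stops within $l^{\kappa'+1}$ steps, and this number is computable.
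\end{proof}

\section{The curves $y^2=(x-b^2)(x^2-4a^2b^2)$}

The following lemma collects the Fermat equations used in \cite[Section 6]{Re}.

\begin{lem}\label{fermat}
Let $\nu$ be $4$ or an odd prime. Suppose that three non-zero rational numbers have sum zero, and that their valuations at all odd primes are multiples of $\nu$. Then two of them are equal.
\end{lem}

\begin{proof}
Dividing by their greatest common divisor preserves the hypothesis. So we may take the numbers to be pairwise coprime integers, exactly one of which is even.

If $\nu$ is odd, we obtain $U^\nu+W^\nu+2^rV^\nu=0$ with $0\le r<\nu$ and $U,W$ odd. This is impossible for $r=0$ by Wiles \cite{Wi} and for $r\ge2$ by Ribet \cite{Ri}. For $r=1$ it forces $U=W$, by Darmon and Merel \cite{DM}. (The case $\nu=3$ is classical.)

If $\nu=4$, the two odd numbers are $\pm U^4$ and $\pm W^4$. A non-zero difference of two fourth powers is neither a square nor twice a square, so the signs agree. Then $U^4+W^4=2V^4$, which forces $U^4=W^4$. For these classical facts see \cite[Section 6.5]{Co}.
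\end{proof}

Let $a$, $b$ and $P$ be as in Theorem \ref{family}. The point $R=(0,2ab^2)$ lies on $E_{a,b}$. The tangent at $R$ has slope $-a$, and this gives $2R=P$.

At $P$, the three linear factors of the cubic take the values $a^2$, $(a-b)^2$ and $(a+b)^2$. No odd prime $p$ divides two of these. So $P$ has non-singular reduction at $p$, and the duplication formula gives
\begin{equation}\label{B2}
\ord_p(B_{2P})=\ord_p\bigl(a(a-b)(a+b)\bigr)\quad\text{for all odd }p.
\end{equation}
The numbers
\begin{equation}\label{triple}
a-b,\qquad a+b,\qquad-2a
\end{equation}
are non-zero and distinct, and their sum is zero. By Lemma \ref{fermat}, some odd prime divides one of them. Hence $2P$ is not integral, and $P$ has infinite order by the Nagell--Lutz theorem.

\begin{lem}\label{units}
Let $m\ge1$ be odd, let $e=\pm2ab$, and let $p$ be any odd prime, of good or bad reduction. Then
\[
\ord_p\left(1-\frac{x(mR)}{e}\right)\in\{0,\ \pm2\ord_p(B_m)\}.
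\]
\end{lem}

\begin{proof}
Let $\mathcal{E}$ be the smooth locus of the Weierstrass model over $\Z_p$. It is a group scheme with reduced and irreducible special fibre, and $\mathcal{E}(\Z_p)$ is the group of points with non-singular reduction \cite[IV.5.3]{Si2}.

Take distinct points $W\in\mathcal{E}(\Z_p)$ and $Z$, both rational. The section $W$ meets the closure of $Z$ in $\mathcal{E}$ with multiplicity $\ord_p(B_{W-Z})$. If $Z\in\mathcal{E}(\Z_p)$, this follows by translation. If not, the closure of $Z$ misses the special fibre and $W-Z$ has singular reduction, so both numbers are zero.

Put $T=(e,0)$. The function $\phi(W)=1-x(W+R)/e$ has divisor $2(T-R)-2(-R)$ on the generic fibre. Its divisor on $\mathcal{E}$ is the closure of this divisor plus some multiple $\mu$ of the special fibre. Therefore
\[
\ord_p\phi(W)=2\ord_p(B_{W+R+T})-2\ord_p(B_{W+R})+\mu
\]
for rational $W\in\mathcal{E}(\Z_p)$ other than $T-R$ and $-R$. Now $\phi(O)=1$, while $B_R$ and $B_{R+T}$ both divide $B_P=1$. Hence $\mu=0$.

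Take $W=\frac{m-1}{2}P$. This lies in $\mathcal{E}(\Z_p)$, and $W+R=mR$. The double of each of $mR$ and $mR+T$ is $mP$. By Lemma \ref{eds}(ii), each of $\ord_p(B_{mR})$ and $\ord_p(B_{mR+T})$ is either $0$ or $\ord_p(B_m)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
(i) Let $B_m$ be an $l$th power and let $m'$ be the odd part of $m$. By Lemma \ref{eds}(ii), $l\mid\ord_p(B_{m'})$ for all odd $p$. Put $\xi=x(m'R)/(2ab)$.

The bounded component of $E_{a,b}(\mathbb{R})$ is given by $-2ab\le x\le\min\{b^2,2ab\}$. It contains $R$, and so it contains the odd multiple $m'R$. As this point has infinite order, $|\xi|<1$. By Lemma \ref{units}, the numbers $1+\xi$, $1-\xi$ and $-2$ have valuations divisible by $2l$ at all odd primes. Apply Lemma \ref{fermat}, with $\nu=l$ if $l$ is odd and $\nu=4$ otherwise. It gives $\xi=0$, so $m'R=\pm R$ and $m'=1$.

Thus $m$ is a power of $2$. If $m>1$, then $l\mid\ord_p(B_2)$ for all odd $p$. By (\ref{B2}), the same is true of each of the numbers (\ref{triple}). They are distinct, so Lemma \ref{fermat} shows that $l=2$. Finally, (\ref{B2}) shows that the odd part of $|a^3-ab^2|$ is a square.

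(ii) Let $\Sigma$ be the set of all primes up to a bound chosen so that $\Sigma$ contains $S$, every prime $p\mid2\Delta$, and the prime factors of $r_p$ for those $p$. For any other prime $p$, the integer $r_p$ divides $\#E_{a,b}(\mathbb{F}_p)$, which is a multiple of $4$ and at most $2p+1$. The prime factors of $r_p$ are then smaller than $p$. So for every $p\in\Sigma$ the integer $r_p$ is composed of primes in $\Sigma$, and $r_p>1$ because $B_1=1$.

Suppose that $B_m$ is an $S$-unit times an $l$th power, and let $m'$ be the largest divisor of $m$ with no prime factor in $\Sigma$. By the previous paragraph, no prime in $\Sigma$ divides $B_{m'}$. Hence every prime factor of $B_{m'}$ has the same exponent there as in $B_m$, and $B_{m'}$ is an $l$th power. Since $m'$ is odd, (i) gives $m'=1$. So $m$ is composed of primes $q\in\Sigma$, and Theorem \ref{main}(iii) with $k=\#S$ bounds each $\ord_q(m)$ effectively.

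For the last assertion, consider $y^2=(x-e_1)(x-e_2)(x-e_3)$ with distinct rational roots. This is a quadratic twist of the Legendre curve with parameter $\lambda=(e_3-e_1)/(e_2-e_1)$, and the roots can be ordered so that $\lambda\le-1$. For $E_{a,b}$, the ordering $2ab,\,-2ab,\,b^2$ gives the parameter $(2a-b)/(4a)$. So it suffices to take $b/a=2-4\lambda$, which is at least $6$.
\end{proof}

\section{Proof of Theorem \ref{cond}}

\begin{proof}[Proof of Theorem \ref{cond}]
Suppose that $B_Q=z^l$ with $z\ge1$ and $l$ prime. Write $Q=2R+P_0$ with $R\in E(\Q)$, where $P_0$ lies in a fixed set of representatives for $E(\Q)/2E(\Q)$. For multiples of $P$ we can take $P_0\in\{O,P\}$. It is therefore enough to bound $h(Q)$ effectively in terms of (\ref{we}) and $P_0$.

The quotient of $E$ by the involution $R\mapsto-P_0-R$ is a projective line over $\Q$. Let $t$ be a coordinate on it. The function $R\mapsto x(2R+P_0)$ is invariant, and its poles are the four fixed points of the involution, each of order $2$. So it equals $G_1(t,1)/G(t,1)$ for coprime integral binary quartic forms $G_1$ and $G$, where $G$ has distinct roots. Choose $t$ so that $G(1,0)\ne0$.

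The value $t(R)=\infty$ accounts for only one value of $x(Q)$. Otherwise write $t(R)=\alpha/\beta$ in lowest terms. Then
\begin{equation}\label{quartic}
G(\alpha,\beta)=\delta z^{2l},\qquad h(Q)=4h(\alpha/\beta)+O(1),
\end{equation}
where the integer $\delta$ divides the resultant of $G$ and $G_1$.

If $l=2$, then $(\alpha/\beta,z/\beta)$ lies on the smooth plane quartic $G(U,1)=\delta V^4$, and Hypothesis \ref{M} bounds $h(Q)$. If $l$ is odd, then $(\alpha/\beta,z^{(l-1)/2}/\beta)$ lies on the smooth plane quartic
\[
G(U,1)=\delta z^2V^4.
\]
Since $2\log z\le h(Q)/l$, the hypothesis gives $h(Q)\le4c(4)h(Q)/l+O(1)$. This bounds $h(Q)$ uniformly for $l\ge8c(4)$.

Finally, fix one of the remaining odd primes $l$, and let $\mathcal{A}=\Q[\theta]$ be the \'etale algebra defined by $G(\theta,1)=0$. By (\ref{quartic}), the valuations of $\alpha-\theta\beta$ outside a fixed finite set of primes are multiples of $l$. So $\alpha-\theta\beta=\gamma w^l$, where $w\in\mathcal{A}$ and $\gamma$ lies in a computable finite subset of $\mathcal{A}^*$.

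The condition that $\gamma w^l$ lies in the span of $1$ and $\theta$ defines a curve over $\Q$ in $\mathbb{P}(\mathcal{A})=\mathbb{P}^3$. Over $\bar{\Q}$ it is cut out by two diagonal forms of degree $l$. All $2\times2$ minors of their coefficient matrix are non-zero, because the roots of $G$ are distinct. So the curve is a smooth complete intersection, of genus $1+l^2(l-2)\ge2$. Applying Hypothesis \ref{M} to a plane model bounds the heights of its rational points. The point $w$ determines $\alpha/\beta$, so $h(Q)$ is bounded in this case too.
\end{proof}

\end{document}
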